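\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{enumerate}
\usepackage[colorlinks=true,linktoc=page,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\es}{\mathfrak{s}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A short construction of Fr\'echet contractions\\ for irreducible tempered representations}
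\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Mackey--Higson bijection pairs each irreducible tempered representation $\pi$ of a reductive group with a unitary irreducible representation $\pi_0$ of its Cartan motion group. Afgoustidis has shown that $\pi$ can be contracted onto $\pi_0$ inside a Fr\'echet space. His proof goes through Dolbeault cohomology, quasi-split groups and several further reductions. We give a direct proof. A projection onto the inducing lowest $K$-type realizes $\pi$ on functions with values in a finite-dimensional space, and the contraction operators are dilations of one variable. Convergence then follows from a single formula, which is smooth in the deformation parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a linear connected reductive group, $K$ a maximal compact subgroup, and $\g=\ka\oplus\pe$ the Cartan decomposition. The \emph{Cartan motion group} $G_0=K\ltimes\pe$ is a contraction of $G$ in the sense of \.In\"on\"u and Wigner \cite{IW}: it is the limit of a family $(G_t)_{t>0}$ of copies of $G$. Mackey \cite{Mackey75} expected the representations of $G$ and $G_0$ to have largely the same parameters. Higson \cite{Higson}, for complex groups, and Afgoustidis \cite{AfgB}, in general, turned this into a bijection between the tempered dual of $G$ and the unitary dual of $G_0$.

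The main theorem of \cite{AfgC} says that the bijection can be followed on individual vectors. Given an irreducible tempered representation $\pi$, there are a Fr\'echet space, representations of the groups $G_t$ on subspaces of it, and intertwining operators between these subspaces, under which vectors and group actions converge as $t\to0$. The limit is the representation of $G_0$ paired with $\pi$. Such data are called a \emph{Fr\'echet contraction}; the axioms are in \S\ref{sec:program}.

The proof in \cite{AfgC} has four stages. It treats fine $K$-types of quasi-split groups by a Poisson transform. It reaches all representations with real infinitesimal character through Wong's realization \cite{Wong} in the Dolbeault cohomology of bundles of infinite rank. It then passes to disconnected groups, and ends with parabolic induction. Uniform Lipschitz estimates are carried from each stage to the next.

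\medskip

We shall prove the same existence theorem in one step (Theorem \ref{thm:main}). By the definition of the bijection, $\pi=\Ind_{MAN}^G(\sigma\otimes e^{i\chi})$, where $\sigma$ has a distinguished $(K\cap M)$-type $W$. A vector of $\pi$ is a function on $G$ with values in the space of $\sigma$, and we compose it with the orthogonal projection onto $W$. No information is lost, because $\sigma$ is irreducible. We are left with $W$-valued functions on $G/AN$, on which $G$ acts by translations. The contraction of \emph{any} smooth function of this kind is described by an explicit formula, \eqref{eq:key} below, in which one may set $t=0$.

Besides the existence of the bijection, which is needed to state the theorem, we use only textbook facts on parabolic subgroups and smooth vectors. No result of \cite{AfgC} is used. Our realization of $\pi$ agrees with those of \cite{AfgC} for the discrete series and for the compact picture of the minimal principal series (Remark \ref{rem:geom}). It replaces the Dolbeault realization, about which we prove nothing.

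The ingredients are known. The use of dilations as contraction operators is taken from \cite{AfgC}. The limit in Lemma \ref{lem:phase} is that of Dooley and Rice \cite{DR}, who treated minimal parabolic subgroups; it also appears in \cite[\S3.2]{AfgC}. Realizing a representation by vector-valued matrix coefficients is a classical form of Frobenius reciprocity. The closest idea to ours is the convergence of rescaled matrix coefficients of lowest $K$-types, which underlies \cite{Higson,AfgK} and is summarized in \cite[\S1.3]{AfgB}. Related limits of parabolically induced representations, at the level of convolution algebras, are used by Clare, Higson and Rom\'an \cite{CHR}, and algebraic deformations are studied by Yu \cite{Yu} and Gaudillot-Estrada \cite{GE}. To our knowledge, these works do not give another construction of Fr\'echet contractions. Our observation is that matrix coefficients, taken along $M$ only, can replace all the realization theory in \cite{AfgC}.

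Section \ref{sec:prelim} contains the definitions. Section \ref{sec:examples} proves two short lemmas, each illustrated by an extreme case. Section \ref{sec:general} proves the theorem. Section \ref{sec:variants}, which the proof does not need, shows in particular that the Fr\'echet space can be taken to be a Hilbert space.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Mackey--Higson bijection}\label{sec:bijection}

A \emph{Mackey parameter} $(\chi,\mu)$ consists of a linear form $\chi\in\pe^\star$ and an irreducible representation $\mu$ of its stabilizer $K_\chi\subset K$. We extend $\chi$ to $\g$ by zero on $\ka$. Its centralizer in $G$ is the Levi factor $MA$ of a parabolic subgroup with Langlands decomposition $P=MAN$. Put $\es=\mathfrak m\cap\pe$, and let $\rho\in\al^\star$ be the half-sum of the roots of $\al$ in $\mathfrak n$, counted with multiplicities.

We use the following structure theory (see \cite[\S VII.7]{KnappB}). One has $K\cap P=K\cap M=K_\chi$ and $M=K_\chi\exp(\es)$, and the map
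\begin{equation}\label{eq:decomp}
K\times\es\times\al\times N\longrightarrow G,\qquad (u,x,h,n)\longmapsto u\,e^x e^h n
\end{equation}
is a diffeomorphism. Let $H:G\to\al$ be the coordinate $h$. Since $M$ centralizes $A$ and $MA$ normalizes $N$,
\begin{equation}\label{eq:H}
H(k\,g\,m\,e^h n)=H(g)+h\qquad(k\in K,\ g\in G,\ m\in M,\ h\in\al,\ n\in N).
\end{equation}
The invariant bilinear form on $\g$ identifies $\chi$ with an element of $\pe$ that is central in $\mathfrak m\oplus\al$, hence lies in $\al$. As $\al$ is orthogonal to $\ka$, $\mathfrak m$ and $\mathfrak n$,
\begin{equation}\label{eq:chi}
\chi\ \text{ vanishes on }\ \ka\oplus\es\oplus\mathfrak n .
\end{equation}

Let $(\sigma,\Hs)$ be the irreducible tempered unitary representation of $M$ with real infinitesimal character and lowest $K_\chi$-type $\mu$. It contains $\mu$ exactly once (Vogan \cite{Vogan}; see \cite[\S3.1]{AfgB}). We write
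\[ p:\Hs\longrightarrow W \]
for the orthogonal projection onto the subspace of type $\mu$. Being given by an integral over $K_\chi$, it preserves the dense subspace of smooth vectors. Since $W$ is finite-dimensional, all its vectors are therefore smooth.

The representations attached to $(\chi,\mu)$ are
\[
\bM(\chi,\mu)=\Ind_{MAN}^G(\sigma\otimes e^{i\chi}\otimes1)
\qquad\text{and}\qquad
\bM_0(\chi,\mu)=\Ind_{K_\chi\ltimes\pe}^{G_0}(\mu\otimes e^{i\chi}).
\]
For a space of functions on $K$, a superscript $K_\chi$ will denote the subspace where $f(ul)=\sigma(l)^{-1}f(u)$ for all $l\in K_\chi$. Then $\bM_0(\chi,\mu)$ acts on $L^2(K,W)^{K_\chi}$ by
\begin{equation}\label{eq:G0}
\big((k,v)\cdot f\big)(u)=e^{i\chi(\Ad(u^{-1})v)}\,f(k^{-1}u),
\end{equation}
and its space of smooth vectors is $C^\infty(K,W)^{K_\chi}$.

\begin{thm}[{\cite{Mackey49}; \cite[Theorem 3.5]{AfgB}}]\label{thm:bijection}
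For every Mackey parameter, $\bM_0(\chi,\mu)$ and $\bM(\chi,\mu)$ are irreducible. The rule $\bM_0(\chi,\mu)\mapsto\bM(\chi,\mu)$ defines a bijection from the unitary dual of $G_0$ onto the tempered dual of $G$.
\end{thm}

From now on we fix an irreducible tempered representation $\pi=\bM(\chi,\mu)$ and keep the notation above. It has real infinitesimal character exactly when $\chi=0$.

\subsection{The deformation and the renormalization of parameters}

For $t>0$, the group $G_t$ is the manifold $K\times\pe$, with the product that makes
\[ \varphi_t:G_t\longrightarrow G,\qquad (k,v)\longmapsto e^{tv}k \]
an isomorphism. The group $G_0$ is the same manifold, with product $(k,v)(k',v')=(kk',v+\Ad(k)v')$.

The \emph{renormalization} $\mathcal R^{1/t}(\pi)$ is obtained by dividing by $t$ the continuous parameter of $\pi$ in the Knapp--Zuckerman classification (see \cite[\S4]{AfgB}). The continuous parameter of $\sigma$ is zero. By induction in stages, that of $\pi$ is $\chi$, and
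\[ \mathcal R^{1/t}(\pi)=\bM(\chi/t,\mu)=\Ind_{MAN}^G(\sigma\otimes e^{i\chi/t}\otimes 1). \]
Here $P$ and $\sigma$ do not depend on $t$. Thus, in the compact picture, all these representations act on the space of $\pi$.

\subsection{Fr\'echet contractions}\label{sec:program}

Following \cite[\S2.3]{AfgC}, we look for
\begin{itemize}
\item[(A)] a Fr\'echet space $\bE$;
\item[(B)] linear subspaces $\bV_t\subset\bE$, for $t>0$;
\item[(B$'$)] irreducible representations $\pi_t$ of $G_t$ on $\bV_t$, with $\pi_1\circ\varphi_1^{-1}$ a realization of $\pi$;
\item[(C)] endomorphisms $\bC_t$ of $\bE$, for $t>0$.
\end{itemize}
They form a \emph{Fr\'echet contraction of $\pi$ onto $\bM_0(\chi,\mu)$} if the following conditions hold.
\begin{description}
\item[(Vect1)] $\bC_t\bV_1\subset\bV_t$ for all $t>0$.
\item[(Vect2)] For every $f\in\bE$, the limit $f_0=\lim_{t\to0}\bC_tf$ exists in $\bE$. One puts $\bV_0=\{f_0: f\in\bV_1\}$.
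\item[(Op1)] For $f\in\bV_1$ and $(k,v)\in K\times\pe$, the vector $\pi_t(k,v)\bC_tf$ has a limit as $t\to0$, which depends on $f$ only through $f_0$. It is written $\pi_0(k,v)f_0$.
\item[(Op2)] $\pi_0$ is a representation of $G_0$ on $\bV_0$, and it realizes the unitary irreducible representation $\bM_0(\chi,\mu)$.
\item[(Nat)] $\bC_t$ intertwines $\mathcal R^{1/t}(\pi)$, acting on $\bV_1$, with $\pi_t\circ\varphi_t^{-1}$. If $\pi$ has real infinitesimal character, $\bC_t$ intertwines $\pi_1\circ\varphi_1^{-1}$ with $\pi_t\circ\varphi_t^{-1}$.
\end{description}

As in \cite{AfgC}, a realization of a unitary representation need not be complete for the Hilbert norm: its $K$-finite vectors should be dense and should form the right module. (The limit space in \cite[\S5.2]{AfgC} is $C(K,W)^{K_\chi}$.) In \S\ref{sec:general}, our realizations will be the full spaces of smooth vectors. In \S\ref{sec:hilbert}, they will be the Hilbert spaces themselves.

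\section{Two extreme cases and two lemmas}\label{sec:examples}

Both lemmas of this section hold for every Mackey parameter. The special cases show what they are for, and will not be used later.

\subsection{Real-infinitesimal-character representations}\label{sec:ric}

\begin{lem}\label{lem:inj}
If $\xi\in\Hs$ and $p\,\sigma(m)\xi=0$ for all $m\in M$, then $\xi=0$.
\end{lem}

\begin{proof}
Such vectors form a closed $M$-invariant subspace that does not contain $W$, and $\sigma$ is irreducible.
\end{proof}

Suppose that $G$ is semisimple and $\chi=0$, so that $M=G$ and $\sigma=\pi$. To a smooth vector $\xi$, attach the function
\[ j_t\xi:\pe\to W,\qquad x\mapsto p\,\pi(e^{-tx})\xi . \]
Since $G=K\exp(\pe)$ and $p$ commutes with $K$, the lemma shows that $j_t$ is injective for $t>0$. So $G_t$ acts on its image in $C^\infty(\pe,W)$. We have $j_t\xi(x)=j_1\xi(tx)$, which tends to the constant $p\xi$. The element $(k,v)\in G_t$ sends $j_t\xi$ to the function $x\mapsto p\,\pi(e^{-tx}e^{tv}k)\xi$, which tends to the constant $\mu(k)p\xi$. Thus the dilations contract $\pi$ onto $\mu$.

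\subsection{The minimal principal series}

\begin{lem}\label{lem:phase}
The function $\theta(t,w)=-\frac1t\,\chi\big(H(e^{-tw})\big)$, defined for $t\neq0$ and $w\in\pe$, extends to a smooth function on $\R\times\pe$, with $\theta(0,w)=\chi(w)$.
\end{lem}

\begin{proof}
The function $\psi(w)=\chi(H(e^w))$ is smooth on $\pe$ and vanishes at $0$. Hence
\[ \theta(t,w)=\int_0^1 d\psi_{-stw}(w)\,ds, \]
which is smooth on $\R\times\pe$ and equals $d\psi_0(w)$ at $t=0$. By \eqref{eq:decomp}, the differential of $H$ at the identity is the projection onto $\al$ along $\ka\oplus\es\oplus\mathfrak n$. So $d\psi_0(w)=\chi(w)$ by \eqref{eq:chi}.
\end{proof}

Suppose that $\chi$ is regular, so that $M=K_\chi$ and $\Hs=W$. Extend $f\in C^\infty(K,W)^{K_\chi}$ to $G$ by $F(ue^hn)=e^{-\rho(h)}f(u)$. In the compact picture of $\bM(\chi/t,\mu)$, the element $e^{tv}k$ sends $f$ to
\[ u\mapsto e^{i\theta(t,\Ad(u^{-1})v)}F(k^{-1}e^{-tv}u). \]
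At $t=0$ this is \eqref{eq:G0}, and we recover the contraction of Dooley and Rice.

\section{Contraction in the general case}\label{sec:general}

\subsection{A realization on $W$-valued functions}

Consider the following spaces, with their $C^\infty$ topologies:
\begin{align*}
I&=\big\{F\in C^\infty(G,\Hs)\ :\ F(g\,m\,e^hn)=e^{-\rho(h)}\sigma(m)^{-1}F(g)\ \text{ for } m\in M,\ h\in\al,\ n\in N\big\},\\
\Gamma&=\big\{\Phi\in C^\infty(G,W)\ :\ \Phi(g\,e^hn)=e^{-\rho(h)}\Phi(g)\ \text{ for } h\in\al,\ n\in N\big\}.
\end{align*}
For $\lambda\in\al^\star$, conjugating left translation by the multiplier $e^{i\lambda\circ H}$ gives an action of $G$ on functions:
\begin{equation}\label{eq:Pi}
\big(\Pi_\lambda(g)F\big)(y)=e^{-i\lambda\left(H(g^{-1}y)-H(y)\right)}\,F(g^{-1}y).
\end{equation}
By \eqref{eq:H}, the scalar factor is right $P$-invariant in $y$. So $\Pi_\lambda$ preserves both $I$ and $\Gamma$.

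The map $F\mapsto e^{-i\lambda\circ H}F$ identifies $(I,\Pi_\lambda)$ with the smooth functions in the induced picture of $\Ind_P^G(\sigma\otimes e^{i\lambda}\otimes1)$, and it does not change $F|_K$. In other words, $F\mapsto F|_K$ identifies $(I,\Pi_\lambda)$ with the space of smooth vectors in the compact picture (see \cite[\S VII.1]{KnappA} and \cite{Poulsen}).

\begin{lem}\label{lem:real}
\begin{enumerate}[(i)]
\item The map $F\mapsto pF$ is a continuous injection $I\to\Gamma$ that commutes with every $\Pi_\lambda(g)$.
\item As $F$ ranges over $I$, the restriction $pF|_K$ ranges over $C^\infty(K,W)^{K_\chi}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), only injectivity needs an argument. If $pF=0$, then $p\,\sigma(m)F(g)=pF(gm^{-1})=0$ for all $g\in G$ and $m\in M$. So $F=0$ by Lemma \ref{lem:inj}.

In (ii), $pF|_K$ is $K_\chi$-equivariant because $p$ commutes with $\sigma(K_\chi)$. Conversely, given $f\in C^\infty(K,W)^{K_\chi}$, put $F(u\,m\,e^hn)=e^{-\rho(h)}\sigma(m)^{-1}f(u)$. This is well defined, since $K\cap P=K_\chi$. It is smooth in the coordinates \eqref{eq:decomp}, since $W$ is a finite-dimensional space of smooth vectors. Thus $F\in I$ and $pF|_K=f$.
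\end{proof}

\subsection{Dilations and passage to the limit}

Our Fr\'echet space is
\begin{equation}\tag{A}
\bE=C^\infty(K\times\es,\,W),
\end{equation}
with the topology of uniform convergence of all derivatives on compact sets. For $t>0$, it follows from \eqref{eq:decomp} that the restriction map
\[ r_t:\Gamma\longrightarrow\bE,\qquad (r_t\Phi)(u,x)=\Phi(u\,e^{tx}), \]
is an isomorphism of Fr\'echet spaces. We set
\begin{align}
\bV_t&=\{r_t(pF): F\in I\},\tag{B}\\
\pi_t(k,v)&=r_t\circ\Pi_{\chi/t}(e^{tv}k)\circ r_t^{-1},\tag{B$'$}\\
(\bC_tf)(u,x)&=f(u,tx).\tag{C}
\end{align}
Then $\pi_t$ is a continuous representation of $G_t$ on the whole of $\bE$, and $\bC_t=r_t\circ r_1^{-1}$.

\begin{thm}\label{thm:main}
Let $G$ be a linear connected reductive group, and let $\pi=\bM(\chi,\mu)$ be any irreducible tempered representation of $G$. Then $\big(\bE,(\bV_t)_{t>0},(\pi_t)_{t>0},(\bC_t)_{t>0}\big)$ is a Fr\'echet contraction of $\pi$ onto the representation $\bM_0(\chi,\mu)$ paired with it by the Mackey--Higson bijection.
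\end{thm}

\begin{proof}
\emph{The representations at $t>0$.} By Lemma \ref{lem:real}(i), $\bV_t$ is $\pi_t$-stable, and $F\mapsto r_t(pF)$ is a continuous equivariant bijection from $(I,\Pi_{\chi/t})$ onto $(\bV_t,\pi_t\circ\varphi_t^{-1})$. So $\bV_t$ realizes the smooth vectors of $\bM(\chi/t,\mu)$. This unitary representation is $\pi$ when $t=1$, and is irreducible for every $t$ by Theorem \ref{thm:bijection}. Its space $I$ of smooth vectors therefore has no nontrivial closed invariant subspace \cite{Poulsen}, and neither has $\bV_t$.

From $\bC_t=r_t\circ r_1^{-1}$ we get $\bC_t\bV_1=\bV_t$, which is (Vect1), and
\[ \pi_t\big(\varphi_t^{-1}(g)\big)\circ\bC_t=\bC_t\circ\big(r_1\,\Pi_{\chi/t}(g)\,r_1^{-1}\big)\qquad(g\in G). \]
The last factor is the action of $\mathcal R^{1/t}(\pi)$ on $\bV_1$, and it equals $\pi_1(\varphi_1^{-1}(g))$ when $\chi=0$. This is (Nat).

\smallskip
\emph{The limit.} Let $f=r_1\Phi$ be any element of $\bE$, so that $\bC_tf=r_t\Phi$. We apply \eqref{eq:Pi} with $\lambda=\chi/t$, $g=e^{tv}k$ and $y=ue^{tx}$. Putting $w=\Ad(u^{-1})v$, we have $g^{-1}y=(k^{-1}u)\,e^{-tw}e^{tx}$ with $e^{tx}\in M$. So \eqref{eq:H} gives $H(y)=0$ and $H(g^{-1}y)=H(e^{-tw})$, and we obtain
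\begin{equation}\label{eq:key}
\boxed{\ \big(\pi_t(k,v)\,\bC_tf\big)(u,x)=e^{i\theta(t,\,\Ad(u^{-1})v)}\ \Phi\big(k^{-1}e^{-tv}\,u\,e^{tx}\big).\ }
\end{equation}
The function $\Phi$ does not depend on $t$. By Lemma \ref{lem:phase}, the right-hand side is thus a smooth function of $(t,u,x)\in\R\times K\times\es$. Hence, as $t\to0$, it converges in $\bE$ to its value at $t=0$, which is
\begin{equation}\label{eq:limit}
(u,x)\longmapsto e^{i\chi(\Ad(u^{-1})v)}\,f(k^{-1}u,0).
\end{equation}
Taking $(k,v)=(1,0)$ proves (Vect2), with $f_0(u,x)=f(u,0)$. Since \eqref{eq:limit} depends on $f$ only through $f_0$, we also have (Op1).

Finally, if $f=r_1(pF)$, then $f_0(u,x)=pF(u)$. By Lemma \ref{lem:real}(ii), $\bV_0$ is therefore $C^\infty(K,W)^{K_\chi}$, viewed as a space of functions independent of $x$. On this space, \eqref{eq:limit} is the action \eqref{eq:G0} that defines $\bM_0(\chi,\mu)$. This proves (Op2).
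\end{proof}

\begin{rem}
The right-hand side of \eqref{eq:key} is also smooth in $(k,v)$. The convergence thus has rate $O(t)$ in each seminorm of $\bE$, uniformly for $(k,v)$ in a compact set. The connectedness of $G$ or $M$ played no part in the proof.
\end{rem}

\begin{rem}\label{rem:geom}
The elements of $\bV_t$ are sections of a homogeneous vector bundle with fiber $W$ over $G_t/\varphi_t^{-1}(K_\chi AN)\simeq K\times_{K_\chi}\es$. The group $G_t$ acts on them by translations, and $\bC_t$ zooms in on the compact submanifold $K/K_\chi$. By Schur's lemma, (Nat) determines $\bC_t|_{\bV_1}$ up to a scalar among operators bounded for the Hilbert norms. The scalar is fixed by asking that the values along $K/K_\chi$ be preserved.

For regular $\chi$, we have $\es=0$ and $\bC_t=\mathrm{id}$, as in \cite[\S3.2.1]{AfgC}. For $G$ semisimple and $\chi=0$, restriction to $u=1$ gives the functions $j_t\xi$ of \S\ref{sec:ric}. If $\pi$ is then already realized on smooth sections of $G\times_KW$, evaluation at the origin is a nonzero $K$-map to $W$, hence a multiple of $p$. Up to that scalar, $j_1\xi$ is the section $\xi$ in exponential coordinates. So on smooth vectors we recover the contractions of \cite[\S3.1 and \S4.2]{AfgC}, which are built from the Dirac equation and from a Poisson transform.
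\end{rem}

\section{Complements}\label{sec:variants}

\subsection{A contraction in Hilbert space}\label{sec:hilbert}

At the cost of the geometric picture, all the spaces can be made complete. Let $U_t$ be the unitary representation of $G_t$ on $\mathbf H=L^2(K,\Hs)^{K_\chi}$ that extends $\Pi_{\chi/t}\circ\varphi_t$. Let $p$ act pointwise on $\mathbf H$. Imitating the rescaling that \.In\"on\"u and Wigner apply to a Lie algebra, set
\[ \bE=\bV_t=\mathbf H,\qquad \bC_t=p+t(1-p),\qquad \pi_t(k,v)=\bC_t\,U_t(k,v)\,\bC_t^{-1}. \]
Then $\pi_t$ is irreducible, and unitary for the equivalent Hilbert norm $f\mapsto\|\bC_t^{-1}f\|$.

\begin{prop}
These data form a Fr\'echet contraction of $\pi$ onto $\bM_0(\chi,\mu)$, with $\bV_0=L^2(K,W)^{K_\chi}$.
\end{prop}

\begin{proof}
Conditions (Vect1) and (Nat) hold by definition. Since $\bC_t\to p$ in norm, (Vect2) holds with $f_0=pf$, and $\bV_0=p\mathbf H=L^2(K,W)^{K_\chi}$.

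Let $U_0$ be the unitary representation of $G_0$ on $\mathbf H$ given by \eqref{eq:G0}; it commutes with $p$. For $F\in I$ and $u\in K$, the computation that led to \eqref{eq:key} gives
\[ \big(U_t(k,v)F\big)(u)=e^{i\theta(t,\Ad(u^{-1})v)}F(k^{-1}e^{-tv}u), \]
which tends to $(U_0(k,v)F)(u)$ uniformly in $u$. As $I$ is dense in $\mathbf H$ and the operators are unitary, $U_t(k,v)\to U_0(k,v)$ strongly. Hence, for every $f\in\mathbf H$,
\[ \pi_t(k,v)\bC_tf=\bC_tU_t(k,v)f\longrightarrow p\,U_0(k,v)f=U_0(k,v)f_0 . \]
This gives (Op1) and (Op2).
\end{proof}

\subsection{The role of the lowest $K$-type}

The proofs above use only that $W$ is an irreducible $K_\chi$-stable space of smooth vectors in $\Hs$. If $W$ is replaced by such a space of another type $\mu'$, they give a contraction of the same $\pi$ onto $\bM_0(\chi,\mu')$, for which all conditions of \S\ref{sec:program} hold with $\mu'$ in place of $\mu$ in (Op2). For example, a discrete series representation can be contracted onto each of its $K$-types.

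The convergence and naturality axioms therefore do not, by themselves, characterize the Mackey--Higson bijection. Here, as in \cite{AfgC}, the limit is the one prescribed by the bijection because the realization of $\pi$ is built on the lowest $K_\chi$-type of $\sigma$.

\end{document}
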